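\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Order 11 automorphisms of K3 surfaces]
{A short proof of the classification of K3 surfaces
with order 11 automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oguiso and Zhang's classification of the maximal
finite groups of automorphisms of complex K3 surfaces that contain an element
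of order 11. One clause of the original statement needs a correction: the
surface with invariant lattice $U\oplus A_{10}$ carries three conjugacy classes
of such groups, not one.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the Main Theorem of Oguiso and Zhang \cite{OZ} on K3
surfaces with an automorphism of order 11. All the equations and all the groups
are read off from one list of exponents modulo 11, and no earlier
classification of non-symplectic actions is used. The list contains two
actions of order 22 that are missing from \cite{OZ}, so we prove the theorem
with these two added (see Remark~\ref{correction}).

Let $X$ be a complex projective K3 surface with non-zero two form $\omega_X$,
and let $G\subset\Aut(X)$ be a finite group. Define $\rho\colon G\to\C^\times$
by $h^*\omega_X=\rho(h)\omega_X$ and put $G_N=\ker\rho$. We always assume that
$\rho(G)=\mu_{11n}$ for some $n\ge1$. Write $\zeta_m=\exp(2\pi\sqrt{-1}/m)$ and
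$\zeta=\zeta_{11}$, choose $g\in G$ with $\rho(g)=\zeta$, and put
$$M=H^2(X,\Z)^g .$$
The pair $(X,G)$ is \emph{maximal} if $G$ lies in no larger finite subgroup of
$\Aut(X)$. Two pairs are \emph{isomorphic} if some isomorphism of the surfaces
conjugates one group onto the other. As usual, $U$ is the hyperbolic plane,
$U(11)$ is $U$ with its form multiplied by 11, and root lattices are negative
definite.

We first describe the pairs that occur. A Weierstrass equation stands for the
smooth relatively minimal elliptic surface it defines. Examples~\ref{ex1}
and~\ref{ex3} keep the notation of \cite{OZ}.

\begin{example}[\cite{Ko}, \cite{MO}, \cite{OZ}]\label{ex1}
Consider the K3 surfaces and automorphisms
\begin{align*}
S_{66}&\colon\ y^2=x^3+t^{11}-1, &
\sigma_{66}(x,y,t)&=(\zeta_{66}^{22}x,\ \zeta_{66}^{33}y,\ \zeta_{66}^{12}t),\\
\XX_0&\colon\ y^2=x^3+x+t^{11}, &
\sigma_{44}(x,y,t)&=(\zeta_{44}^{22}x,\ \zeta_{44}^{11}y,\ \zeta_{44}^{34}t),\\
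\XX_s&\colon\ y^2=x^3+x+t^{11}-s, &
\sigma(x,y,t)&=(x,\ -y,\ \zeta t).
\end{align*}
The orders are 66, 44 and 22. The substitution
$(x,y,t)\mapsto(-x,\sqrt{-1}\,y,-t)$ identifies $(\XX_s,\sigma)$ with
$(\XX_{-s},\sigma)$. We put $s_0=\sqrt{-4/27}$.
\end{example}

\begin{example}\label{ex2}
The following K3 surfaces have automorphisms of order 22. The first equation is
Kond\=o's \cite{Ko}.
\begin{align*}
Y_1&\colon\ y^2=x^3+t^5x+t^2, & \tau_1(x,y,t)&=(\zeta^8x,\ -\zeta y,\ \zeta t),\\
Y_2&\colon\ y^2=x^3+tx+t^7, & \tau_2(x,y,t)&=(\zeta^6x,\ -\zeta^9y,\ \zeta t).
\end{align*}
\end{example}

\begin{example}[\cite{OZ}]\label{ex3}
Replace $t^{11}$ by $u$ in the equations of $S_{66}$, of $\XX_s$ with
$s\ne\pm s_0$, and of $\XX_{s_0}$. This gives rational elliptic surfaces
$J^{(1)}$, $J^{(2)}$ and $J^{(3)}$ over the $u$-line, each with a fibre of type
$II^*$ over $\infty$. A point $e$ of order 11 in the smooth part of the fibre
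over $0$ determines a torsor $P^{(i,e)}$ of $J^{(i)}$, whose only multiple
fibre lies over $0$ and has multiplicity 11 (see (F6) below). On $P^{(i,e)}$,
blow up the point where the components of multiplicities 5 and 6 of the fibre
$II^*$ meet, and contract the proper transforms of all nine components. Call
the result $Z^{(i,e)}$. Let $X^{(i,e)}\to Z^{(i,e)}$ be its canonical cover and
$G^{(i,e)}\simeq\mu_{11}$ the Galois group.
\end{example}

\begin{theorem}[Main Theorem]\label{main}
Let $(X,G)$ be a maximal pair.
\begin{itemize}
\item[(1)] $G_N$ is trivial. Hence $G\simeq\mu_{11n}$, and $g$ is unique and has
order $11$.
\item[(2)] $M$ is isomorphic to $U$, $U\oplus A_{10}$ or $U(11)$.
\item[(3a)] If $M\simeq U$, then $(X,G)$ is isomorphic to
$(S_{66},\gen{\sigma_{66}})$, to $(\XX_0,\gen{\sigma_{44}})$, or to
$(\XX_s,\gen\sigma)$ with $s\neq0,\pm s_0$.
\item[(3b)] $M\simeq U\oplus A_{10}$ if and only if
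$(X,\gen g)\simeq(\XX_{s_0},\gen{\sigma^2})$. In this case $G\simeq\mu_{22}$,
and $(X,G)$ is isomorphic to exactly one of
$$(\XX_{s_0},\gen\sigma),\qquad (Y_1,\gen{\tau_1}),\qquad (Y_2,\gen{\tau_2}).$$
\item[(4)] If $M\simeq U(11)$, then $(X,G)$ is isomorphic to some
$(X^{(i,e)},G^{(i,e)})$.
\end{itemize}
Conversely, every listed pair is maximal and has the stated lattice $M$.
\end{theorem}

\begin{remark}\label{correction}
The list in \cite{OZ} is the same, except that it lacks $(Y_1,\gen{\tau_1})$
and $(Y_2,\gen{\tau_2})$. It is therefore correct for $X$, for $(X,\gen g)$ and
for the abstract group $G$, but incomplete as a list of pairs $(X,G)$. The
passage from $\gen g$ to $G$ in \cite{OZ} relies on the uniqueness of the
$g$-stable elliptic fibration, which holds for $M\simeq U$ and fails for
$M\simeq U\oplus A_{10}$.

We do not claim that the additional actions are new. Artebani, Comparin and
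Vald\'es \cite{ACV} classify the fixed loci in order 22. Brandhorst and Hofmann
\cite{BH} count four deformation classes of purely non-symplectic automorphisms
of order 22, which agrees with the one family and three rigid pairs above.
\end{remark}

\begin{remark}
(1) The proof in \cite{OZ} quotes the classification of \cite{MO} for $n\ge3$,
the uniqueness theorem of \cite{OZ2} for $M\simeq U\oplus A_{10}$, Xiao's list
of symplectic groups, and the classification of $p$-elementary lattices. It then
analyses the singular fibres separately for $U$ and for $U(11)$.

Later treatments use other tools. Artebani, Sarti and Taki \cite{AST} study
$(X,g)$ by the holomorphic Lefschetz formula and Smith theory. Garbagnati and
Sarti \cite{GS} use that formula to show that $G=\gen g$ when $X^g$ is finite.
The larger orders are treated in \cite{ACV}, \cite{Br} and \cite{Ke}. The
classification up to deformation in \cite{BH} rests on the Torelli theorem and
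computer calculation. Our proof needs none of these results, only the standard
facts (F1)--(F6) of \S2.

(2) Several of our steps are borrowed. Lemma~\ref{sympl} starts from Mukai's
averaging formula \cite{Mu}, and the remark that $g$ cannot move a set of at
most eight points is used in \cite{DK2} and \cite{GS}. Lemma~\ref{lattice} is
the usual discriminant argument of \cite{MO}, \cite{OZ} and \cite{AST}. For
Lemma~\ref{stable} compare \cite{OS} and \cite[Proposition 2.9]{DK1}.
Dolgachev and Keum \cite{DK2} pass to the Jacobian of a stable fibration in
characteristic 11. Semi-invariance of Weierstrass coefficients, and the
description of the quotient as a torsor, appear in \cite{OZ}.

The main saving is to use semi-invariance on the Jacobian \emph{before} anything
is known about the fibres (Lemma~\ref{key}). This treats all $n$ and all $M$ at
once. A second saving is a congruence modulo 22 that rules out involutions when
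$M\simeq U(11)$, with no study of the action of $g$ near its fixed points.
\end{remark}

\section{Proof of the main Theorem}

We assume that $G$ is maximal only where we say so. Let $S_X$ and $T_X$ be the
N\'eron--Severi and transcendental lattices, $N=M^\perp\subset H^2(X,\Z)$,
$\chi$ the topological Euler number, and $\varphi$ Euler's function. Elliptic
fibrations need not have sections. We use the following facts, and two more
that are stated where they are needed.

\begin{itemize}
\item[(F1)] \cite{Ni} If $h\in G$ and $\rho(h)$ has order $m$, the eigenvalues
of $h$ on $T_X$ are primitive $m$-th roots of unity. In particular
$\varphi(m)$ divides $\rank T_X\le21$. A symplectic automorphism of prime order
$p$ has exactly $24/(p+1)$ fixed points.
\item[(F2)] (Lefschetz) $\chi(X^h)=2+\tr(h\,|\,H^2(X,\Z))$ for $h\in G$.
\item[(F3)] \cite[Ch.~IV, V]{Se} An indefinite lattice of rank at least 5 has a
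non-zero isotropic vector. An even unimodular lattice of signature $(p,q)$ has
$p\equiv q\pmod 8$, and is $U$ if $p=q=1$.
\item[(F4)] (\cite[Ch.~2, 8, 11]{Hu}, \cite[Ch.~V, \S4]{Bo}) Let $W$ be the
group generated by reflections in the $(-2)$-classes of $S_X$. The $W$-orbit of
an isotropic class of positive degree contains exactly one nef class. A
primitive nef isotropic class is the fibre class of an elliptic fibration, and
a divisor of Kodaira fibre type is a fibre of one. An elliptic fibration on $X$
has no multiple fibres, and its Jacobian is a K3 surface with the same fibre
types.
\end{itemize}

The group $G$ fixes an ample class, and $T_X\subset N$ by (F1). So
$M\subset S_X$ is hyperbolic. If $g$ has order 11, then $T_X\otimes\Q$ and
$N\otimes\Q$ are vector spaces over $\Q(\zeta)$, and therefore
\begin{equation}\label{ranks}
\rank M=2,\qquad\text{or}\qquad \rank M=12,\ \ M=S_X,\ \ N=T_X .
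\end{equation}
By (F2), $\chi(X^g)=2$ in the first case and $\chi(X^g)=13$ in the second.

\begin{lemma}\label{sympl}
$G_N$ is trivial. Thus $G$ is cyclic, $g$ is unique of order $11$, and
$n\in\{1,2,3,4,6\}$.
\end{lemma}

\begin{proof}
The group $G_N$ fixes $H^0$, $H^4$, an ample class and $T_X$, which has rank at
least 10. Each non-trivial element has at most 8 fixed points. Hence
$$13\le\dim H^*(X,\Q)^{G_N}=\frac1{|G_N|}\sum_{h\in G_N}\chi(X^h)
\le 8+\frac{16}{|G_N|},$$
and $|G_N|\le3$. So we may choose $g$ of order 11, and it centralizes $G_N$.

Suppose that $1\ne h\in G_N$. Then $X^h$ consists of 6 or 8 points, and $g$
must fix each of them. Thus $X^{g^jh}=X^{g^j}\cap X^h=X^h$ for all $j$.
Averaging (F2) over $j$ gives
$$2+\tr(h|M)=|X^h|=2+\tr(h|M)+\tr(h|N).$$
The first equality shows that $\rank M\ge4$, so $N=T_X$ by \eqref{ranks} and
$\tr(h|N)=10$. This contradicts the second equality. The values of $n$ follow
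from $\varphi(11n)\le21$.
\end{proof}

\begin{lemma}\label{lattice}
If $\rank M=2$, then $M\simeq U$ or $U(11)$. If $\rank M=12$, then
$|\det M|=11$.
\end{lemma}

\begin{proof}
As $H^2(X,\Z)$ is unimodular, $M^*/M\simeq N^*/N$ as $G$-modules. So $g$ acts
trivially on $N^*/N$, which is therefore a quotient of
$N^*/(1-g)N^*\simeq(\Z/11)^{(\rank N)/10}$.

If $\rank M=12$, then $|\det M|$ divides 11, and it is not 1 by (F3). If
$\rank M=2$, then $-\det M$ divides $11^2$. It is not 11, because
$-\det M\equiv0,1\pmod4$ for an even lattice of rank 2. Hence $M^*=M$ or
$M^*=\frac1{11}M$, and $M\simeq U$ or $U(11)$ by (F3).
\end{proof}

\begin{lemma}\label{stable}
Let $H$ be a subgroup of $G$.
\begin{itemize}
\item[(1)] If $S_X^H$ has a non-zero isotropic vector, then $X$ has an
$H$-stable elliptic fibration.
\item[(2)] An $H$-stable elliptic fibration with fibre class $F$ has an
$H$-stable section if $D\cdot F=1$ for some $D\in S_X^H$.
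\end{itemize}
\end{lemma}

\begin{proof}
(1) Take the vector primitive and of positive degree. Since $H$ normalizes $W$,
it preserves the $W$-orbit of this vector, and so fixes the unique nef class in
the orbit.

(2) By Riemann--Roch, the restriction of $D$ to the generic fibre is linearly
equivalent to a unique rational point. Its closure is an $H$-stable section.
\end{proof}

The next lemma is the main step. For an equation $y^2=x^3+a(t)x+b(t)$, let
$\Gamma$ be the group of its automorphisms of the form
\begin{equation}\label{gamma}
(x,y,t)\mapsto(\nu^2x,\nu^3y,\lambda t),\qquad
a(\lambda t)=\nu^4a(t),\quad b(\lambda t)=\nu^6b(t),
\end{equation}
where $\lambda,\nu\in\C^\times$.

\begin{lemma}\label{key}
Let $g\in H\subset G$, and let $f\colon X\to\PP^1$ be an $H$-stable elliptic
fibration with Jacobian $J$. In suitable coordinates, $J$ is one of the
following, and the fibres over $t\ne0,\infty$ are irreducible.
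$$
\begin{array}{c|l|c|c|c}
\text{row}&J&\Gamma&\text{fibre over }0&\text{fibre over }\infty\\ \hline
1&S_{66}&\gen{\sigma_{66}}&I_0&II\\
2&\XX_0&\gen{\sigma_{44}}&I_0&II\\
3&\XX_s\ (s\ne0,\pm s_0)&\gen\sigma&I_0&II\\
4&\XX_{s_0}&\gen\sigma&I_{11}&II\\
5&Y_1&\gen{\tau_1}&IV&III^*\\
6&Y_2&\gen{\tau_2}&III&II^*
\end{array}
$$
Moreover:
\begin{itemize}
\item[(1)] The induced action on $J$ is an embedding $H\to\Gamma$,
$h\mapsto h_J$, and $X^g$ lies in the fibres over $0$ and $\infty$. An
$H$-stable section, if there is one, identifies $X$ with $J$ and each $h$ with
$h_J$.
\item[(2)] In rows $1$--$3$, $\rank M=2$. In rows $5$ and $6$, $\rank M=12$. In
row $4$, $\rank M=12$ if $f$ has a $g$-stable section.
\end{itemize}
\end{lemma}

\begin{proof}
Since $H$ is cyclic, we can choose $t$ so that $H$ acts on it by scalars. The
K3 surface $J$ has an equation $y^2=x^3+a(t)x+b(t)$ with $\deg a\le8$ and
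$\deg b\le12$ which is minimal everywhere. Minimality at $0$ excludes the case
where $t^4\mid a$ and $t^6\mid b$. Minimality at $\infty$ excludes the case
where $\deg a\le4$ and $\deg b\le6$. Such an equation is unique up to scaling
$x$ and $y$ by constants, so each $h\in H$ induces an element $h_J\in\Gamma$.
If $h_J=1$, then $h$ acts on the smooth fibres by translations. It then
preserves $\omega_X$, so $h=1$. A section $O$ identifies $X$ with $J$, and $h$
becomes $h_J$ followed by translation by $h(O)$.

Write $g_J$ as in \eqref{gamma}, so that $\lambda^{11}=\nu^{11}=1$. If
$\lambda=1$, then $\nu^4=1$ or $\nu^6=1$, giving $g_J=1$, which is false. So
$\lambda\ne1$, which completes the proof of (1), and $\nu=\lambda^k$ with
$k\in\Z/11$. By \eqref{gamma}, the exponents in $a$ are congruent to $4k$, and
those in $b$ to $6k$, modulo 11. The change of coordinates
$(x,y,t)\mapsto(x/t^4,y/t^6,1/t)$ replaces $k$ by $2-k$. So six values of $k$
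suffice:
$$
\begin{array}{c|cccccc}
k&0&1&3&4&5&7\\ \hline
\text{monomials allowed in }a&1&t^4&t&t^5&\text{none}&t^6\\
\text{monomials allowed in }b&1,\ t^{11}&t^6&t^7&t^2&t^8&t^9
\end{array}
$$
Minimality at $0$ rules out $k=1,5,7$. For $k=4$ and $k=3$, minimality at $0$
and $\infty$ forces both monomials to occur, and rescaling gives $Y_1$ and
$Y_2$. For $k=0$ it forces $t^{11}$ to occur and $(a(0),b(0))\ne(0,0)$, and
rescaling gives $S_{66}$ if $a=0$ and $\XX_s$ otherwise.

The fibre types follow from the orders of vanishing of $a$, $b$ and
$4a^3+27b^2$. The conditions \eqref{gamma} defining $\Gamma$ are
\begin{gather*}
\lambda^{11}=\nu^6=1\ \text{(row 1)};\qquad
\lambda^{11}=\nu^6,\ \nu^4=1\ \text{(row 2)};\\
\lambda^{11}=\nu^2=1\ \text{(rows 3, 4)};\\
\lambda^5=\nu^4,\ \lambda^2=\nu^6\ \text{(row 5)};\qquad
\lambda=\nu^4,\ \lambda^7=\nu^6\ \text{(row 6)}.
\end{gather*}
So $|\Gamma|$ is 66 in row 1, 44 in row 2 and 22 otherwise, and $\Gamma$ is as
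listed.

It remains to prove (2). In rows 1--3, $g$ acts on the smooth fibre over $0$ by
a translation, and the fibre over $\infty$ is homeomorphic to its normalization
$\PP^1$. So $\chi(X^g)=0+2$, and $\rank M=2$. In rows 5 and 6 the fibre over
$\infty$ has 8 or 9 components, so $g$ preserves each of them and $\rank M>2$.
The same holds for the fibre $I_{11}$ in row 4 once $g$ preserves one
component, as it does if there is a $g$-stable section.
\end{proof}

We now go through the three lattices.

\begin{proposition}\label{caseU}
If $M\simeq U$, then $G$ acts trivially on $M$, and there is an isomorphism of
$X$ with a surface in rows $1$--$3$ that carries $G$ into $\Gamma$.
\end{proposition}

\begin{proof}
The lattice $U$ has just two vectors $\pm\delta$ of square $-2$, and exactly
one of them is effective by Riemann--Roch. So $G$ fixes $\delta$. It also fixes
an ample class, so it acts trivially on $M$. As $M$ is isotropic and
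unimodular, Lemma~\ref{stable} gives a $G$-stable fibration with a $G$-stable
section. Now apply Lemma~\ref{key}.
\end{proof}

For rank 12 we use Shioda's formulas.

\begin{itemize}
\item[(F5)] \cite{Sh} Let $X\to\PP^1$ be an elliptic fibration with zero
section $O$, and let $L\subset S_X$ be spanned by $O$ and the fibre components.
The group of sections is isomorphic to $S_X/L$. If it is infinite cyclic with
generator $P$, then
$$|\det S_X|/|\det L|=4+2(P\cdot O)-\textstyle\sum_vc_v .$$
Here $c_v=0$ if $O$ and $P$ meet the same component of the fibre over $v$.
Otherwise $c_v=\frac12,\frac23,\frac32$ for the types $III$, $IV$, $III^*$
respectively.
\end{itemize}

\begin{proposition}\label{case12}
If $\rank M=12$, then $M\simeq U\oplus A_{10}$ and
$(X,\gen g)\simeq(\XX_{s_0},\gen{\sigma^2})$.
\end{proposition}

\begin{proof}
By (F3) and Lemma~\ref{stable}, $X$ has elliptic fibrations. Let $f$ be any one
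of them, with fibre class $F$. It is $g$-stable because $M=S_X$. If
$F\cdot M=d\Z$, the Gram matrix in a basis starting with $F$ shows that $d^2$
divides $\det M$. So $d=1$, and $f$ has a $g$-stable section $O$.

Thus $f$ belongs to row 4, 5 or 6, and $L$ is $U\oplus A_{10}$,
$U\oplus A_2\oplus E_7$ or $U\oplus A_1\oplus E_8$. Then $|\det L|=11$, $6$ or
$2$ is square-free, so $L$ is primitive in $M$. In rows 5 and 6 the group of
sections is therefore infinite cyclic. Let $P$ be a generator.

\emph{Row} 4. Here $M=L\simeq U\oplus A_{10}$, and $O$ is the only section. By
Lemma~\ref{key}(1), $(X,\gen g)\simeq(\XX_{s_0},\gen{\sigma^2})$.

\emph{Row} 5. The only solution of (F5) is
$\frac{11}6=4+0-\frac23-\frac32$. So $O$ and $P$ are disjoint, and they meet
different components in both reducible fibres. Let $D$ be the sum of $O$, $P$,
the two components of the fibre $IV$ that they meet, and the chain of seven
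components of the fibre $III^*$ that joins them. Then $D$ has type $I_{11}$, so
$|D|$ is a fibration in row 4.

\emph{Row} 6. The only solution of (F5) is $\frac{11}2=4+2-\frac12$, so
$P\cdot O=1$. Let $\Theta_1$ be the simple component of the fibre $II^*$, and
$\Theta_2$ the component adjacent to it. Then $D=O+P+\Theta_1$ has type $I_3$
or $IV$. So $|D|$ is a fibration with section $\Theta_2$, and by the table it
is in row 5.

After at most two changes of fibration we are thus in row 4.
\end{proof}

\begin{proposition}\label{three}
If $\rank M=12$ and $G$ is maximal, then $(X,G)$ is isomorphic to a pair
$(J,\Gamma)$ in rows $4$--$6$.
\end{proposition}

\begin{proof}
By Proposition~\ref{case12}, $\gen g$ is not maximal. As $\varphi(11n)$ divides
$\rank T_X=10$, we get $G=\gen g\times\gen\iota$ with an involution $\iota$
acting as $-1$ on $T_X$. The locus $X^{g\iota}\subset X^g$ lies in two fibres
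of an elliptic fibration, so it is a disjoint union of points and smooth curves
of genus at most 1. With $r=\rank M^\iota$, (F2) gives
$$0\le\chi(X^{g\iota})=2+(2r-12)+1 .$$
So $r\ge5$, and there is a $G$-stable fibration $f$ by (F3) and
Lemma~\ref{stable}.

By Lemma~\ref{key} and maximality, it suffices to find a $G$-stable fibration
with a $G$-stable section. Recall that $g$ preserves every $(-2)$-curve. If $f$
is in row 4, its only section is $G$-stable. Otherwise $\iota_J$ is the unique
involution of $\Gamma$, the fibrewise inversion. So $\iota(z)=mP-z$ for some
$m\in\Z$. Moving the zero section changes $m$ by any even integer, so we may
assume that $m=0$ or $1$.

If $m=0$, then $O$ is $G$-stable. If $m=1$, then $\iota$ exchanges $O$ and $P$
and preserves each fibre of $f$. Hence it preserves the divisor $D$ of the
preceding proof. The fibration $|D|$ has a $G$-stable section: its only section
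if $f$ is in row 5, and $\Theta_2$ if $f$ is in row 6.
\end{proof}

For $U(11)$ we use the theorem of Ogg and Shafarevich, which also underlies the
definition of $P^{(i,e)}$.

\begin{itemize}
\item[(F6)] \cite[Ch.~V, \S4]{CD} Consider a rational elliptic surface with a
section. The group of torsors of its generic fibre over the completion of
$\C(u)$ at $v\in\PP^1$ is isomorphic to the torsion subgroup of the identity
component of the smooth part of the fibre over $v$. Localization identifies the
group of torsors over $\C(u)$ with the direct sum of these groups. The order of
the class at $v$ is the multiplicity of the fibre over $v$ in the relatively
minimal model of the torsor.
\end{itemize}

\begin{proposition}\label{caseU11}
If $M\simeq U(11)$, then $G=\gen g$ and $(X,G)$ is isomorphic to some
$(X^{(i,e)},G^{(i,e)})$.
\end{proposition}

\begin{proof}
\emph{The group.} Suppose that $\iota\in G$ is an involution. Since
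$\rho(\iota)=-1$, its fixed locus is a smooth curve $R$, possibly empty or
disconnected. The class of $R$ lies in $M\simeq U(11)$, so $\chi(R)=-R^2$ is
divisible by 22. On the other hand $\tr(\iota|M)\in\{0,2\}$, as $\iota$ fixes
an ample class. Also $\tr(\iota|N)\in\{0,-20\}$, as $\iota$ is
$\Q(\zeta)$-linear and equals $-1$ on $T_X$. So $\chi(R)\in\{2,4,-18,-16\}$ by
(F2), a contradiction.

Suppose that $h\in G$ has order 3. Then $N=T_X$ because $\varphi(33)=20$, and
so $1+h+h^2=0$ on $N$. But $h$ acts trivially on $M$, whose isometry group has
order 4, and hence on $N^*/N\simeq(\Z/11)^2$. This group would then be killed
by 3, which is absurd. Thus $n=1$.

\emph{The function field.} By Lemmas~\ref{stable} and~\ref{key}, there is a
$g$-stable fibration $f$ in one of rows 1--4, where $g_J$ fixes $x$ and $y$.
Put $u=t^{11}$. The quotient of the generic fibre of $f$ by $g$ is a genus one
curve $C$ over $\C(u)$, and $\C(X)=\C(C)(u^{1/11})$. The Jacobian of $C$ is the
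quotient of the generic fibre of $J$ by $g_J$, which is the generic fibre of
some $J^{(i)}$.

Since $f$ has no multiple fibres, $C$ has points over every completion of
$\C(t)$. So its local class is zero at $v\ne0,\infty$, where $\C(t)/\C(u)$ is
unramified, and its class $e$ at $0$ is killed by 11. The class at $\infty$ is
zero because the additive group has no torsion. If $e=0$, then $C$ has a
rational point by (F6). This would give a $g$-stable section of $f$, whereas
$U(11)$ has no vector of square $-2$. So $e$ has order 11, and $C$ is the
generic fibre of $P^{(i,e)}$.

\emph{The canonical cover.} Let $11F_0$ be the multiple fibre of $P^{(i,e)}$.
By the canonical bundle formula, $-F_0$ is a canonical divisor. The exceptional
curve $E$ of the blow-up in Example~\ref{ex3} has multiplicity $5+6=11$ in the
fibre over $\infty$. So on $Z=Z^{(i,e)}$ we have
$$K_Z\sim E-F_0,\qquad \operatorname{div}(u)=11(F_0-E).$$
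The canonical cover $X^{(i,e)}$ is therefore the normalization of $Z$ in
$\C(C)(u^{1/11})$.

The two contracted chains have self-intersections $(-2,-2,-2,-2,-3)$ and
$(-2,-3,-2,-2)$, both with determinant $\pm11$. They give non-Gorenstein
singularities of the form $\C^2/\mu_{11}$. The canonical cover is \'etale
elsewhere and has trivial canonical divisor. So it does not split over these
two points, and is locally $\C^2$ there. Thus $X^{(i,e)}$ is smooth with
trivial canonical class. The equivariant birational map
$X\dashrightarrow X^{(i,e)}$ is then an isomorphism, by the uniqueness of
minimal models.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{sympl} and~\ref{lattice} and
Propositions~\ref{caseU}--\ref{caseU11} prove (1) and (2), and show that every
maximal pair is on the list. It remains to check the examples.

Let $(J,\Gamma)$ be a row of the table. An element of order 11 of $\Gamma$
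multiplies $dx\wedge dt/y$ by $\lambda/\nu\ne1$ and preserves the zero section.
By Lemma~\ref{key}(2) and Proposition~\ref{case12}, $M\simeq U$ in rows 1--3
and $M\simeq U\oplus A_{10}$ in rows 4--6. Let $G\supset\Gamma$ be finite. In
rows 1--3, $G$ commutes with $g$, and it preserves the fibration and the zero
section by Proposition~\ref{caseU}. In rows 4--6, $|G|\le22$ because
$\rank T_X=10$. In both cases $G=\Gamma$.

In rows 4--6 the involution $\iota\in\Gamma$ is the fibrewise inversion. It
acts as $-1$ on $M/L$ and trivially on the summands $U$, $A_1$, $E_7$, $E_8$ of
$L$, and it reverses the chains $A_{10}$ and $A_2$. So $\rank M^\iota$ equals
$7$, $10$ and $11$ in these rows, and the three pairs in (3b) are pairwise
non-isomorphic.

Finally, the calculation of the canonical cover above applies to every $(i,e)$.
So $X^{(i,e)}$ is smooth with trivial canonical class, and $G^{(i,e)}$ has just
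two fixed points. The action is non-symplectic because $K_Z\not\sim0$. A curve
over $E\simeq\PP^1$ is branched over at most two points, hence rational. So
$X^{(i,e)}$ is not abelian, and is a K3 surface. If $M\not\simeq U(11)$,
Propositions~\ref{caseU} and~\ref{case12} would put $g$ in the form
$(x,y,t)\mapsto(x,y,\lambda t)$, which fixes a curve. Hence $M\simeq U(11)$,
and $G^{(i,e)}$ is maximal by Proposition~\ref{caseU11}.
\end{proof}

\end{document}
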